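# A short proof of the existence of the Chow image and Chow trace of 1-motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long Liu proved that extension of scalars of Deligne 1-motives along a primary field extension is fully faithful and has both adjoints. We deduce this theorem, in full generality, from one elementary lemma on separable points. The proof does not use Chow's theorem, duality of abelian varieties or of 1-motives, or density of torsion points. It also gives an explicit formula for the trace of every 1-motive.

## 1. Introduction

Let $K/k$ be a field extension, $K_s$ a separable closure of $K$, and $k_s$ the separable closure of $k$ in $K_s$. Write $\Gamma_K$ and $\Gamma_k$ for the Galois groups. Throughout, $K/k$ is **primary**, that is, $K\cap k_s=k$. Equivalently, the restriction map $\Gamma_K\to\Gamma_k$ is surjective. Its kernel is $\Gamma=\operatorname{Gal}(K_s/Kk_s)$.

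A **1-motive** $[u\colon L\to G]$ over a field $F$ consists of the following data [De, 10.1.10]:

- a lattice $L$, that is, a finitely generated free abelian group with a continuous $\Gamma_F$-action;
- a semi-abelian variety $G$ over $F$, that is, an extension of an abelian variety by a torus;
- an equivariant homomorphism $u\colon L\to G(F_s)$.

A morphism to $[u'\colon L'\to G']$ is a pair $(a,f)$ of an equivariant homomorphism $a\colon L\to L'$ and an $F$-homomorphism $f\colon G\to G'$ with $fu=u'a$. We write $\mathsf M_1(F)$ for this category. Extension of scalars sends $N=[P\to H]$ to $N_K=[P\to H_K]$, where $\Gamma_K$ acts on $P$ through $\Gamma_k$.

**Theorem** (Liu [Liu, Theorem 1.2.1]). *For every primary extension $K/k$, the functor*
$$\mathsf M_1(k)\longrightarrow\mathsf M_1(K),\qquad N\longmapsto N_K,$$
*is fully faithful. It has a left adjoint (the Chow image) and a right adjoint (the Chow trace).*

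The fields may be imperfect, the extension need not be separable or finitely generated, and no prime is inverted.

### Previous proofs

For abelian varieties the theorem is due to Chow [Ch]. Conrad's modern account proves full faithfulness by faithfully flat descent, and obtains the trace by dualizing the image [Co, Theorems 3.19 and 6.2]. Yu extended full faithfulness to semi-abelian varieties [Yu, Theorem 1.2]. He gave two proofs, both using the Zariski density of torsion points.

The extension to 1-motives was expected by Kahn [Ka, p. 82]. Liu's proof, the only one I know of, has four steps.

1. Full faithfulness is deduced from Chow's theorem by means of Deligne's Cartier duality for 1-motives [Liu, 2.3.8].
2. Semi-abelian subvarieties are descended to $k$ using density of torsion points. Density is proved by counting torsion points and comparing toric and abelian dimensions [Liu, 2.2.7–2.2.11, 2.3.12].
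3. The image is constructed by choosing a minimal kernel, using steps 1 and 2 [Liu, 2.4.2].
4. The trace is obtained from the image by Cartier duality.

Yu's theorem could replace the duality in step 1, but not in step 4. This duality rests on dual abelian varieties, the Weil–Barsotti formula and the Poincaré biextension.

### What is new

The theorem is Liu's. The contribution here is a shorter proof with fewer prerequisites, based on homomorphisms $H_K\to G$ that are *injective on $H(k_s)$*.

- The trace is constructed directly, so **duality is not needed**.
- Full faithfulness is a special case of the construction of the image, so **Chow's and Yu's theorems become consequences**.
- **Density of torsion is not needed.** It is enough that a nonzero semi-abelian variety has one geometric point of order $\ell$.

The construction also identifies the trace. If $\tau\colon T_K\to G$ is the trace of $G$, then
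$$
\operatorname{Tr}[u\colon L\to G]=[\tau^{-1}u\colon L_0\to T],\qquad
L_0=\ker\Bigl(L^{\Gamma}\xrightarrow{\ u\ }G(Kk_s)/\tau T(k_s)\Bigr).\tag{1}
$$
The quotient on the right is the geometric Lang–Néron group of $G$. Special cases of (1) appear in [Liu, 2.4.4, 2.4.6, 2.4.8].

Several ideas are borrowed. The minimal-kernel argument in §4 is that of step 3, rearranged so that it does not presuppose full faithfulness. The use of prime-to-characteristic torsion goes back to Chow. Finding a universal object by comparing dimensions and then degrees is familiar from the construction of the Albanese variety [Se].

Liu goes on to relate the trace to derived direct images of Voevodsky motives. That part of his paper is not treated here.

## 2. Textbook facts

A *group* over a field means a commutative group scheme of finite type. Subgroups are closed subgroup schemes, and kernels and images are scheme-theoretic. The order of a finite group $C$ is $|C|=\dim\mathcal O(C)$. We use the following facts, valid over any field.

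**(F1)** Groups form an abelian category in which descending chains of subgroups stabilize. Extension of scalars is exact and faithful, and so reflects isomorphisms. In short exact sequences, dimensions add and orders multiply. Quotients of smooth connected groups are smooth and connected, and a finite smooth connected group is zero. If $D\subset H$ is smooth, then $H\to H/D$ is smooth and surjective, hence surjective on points over a separable closure. See [SGA3, VI$_A$] and [Mi].

**(F2)** Products, quotients and smooth connected subgroups of semi-abelian varieties are semi-abelian.

For products this is clear. Let $H$ be an extension of an abelian variety $A$ by a torus $R$, and let $D\subset H$. Then $H/D$ is an extension of a quotient of $A$ by a quotient of $R$. If $R'$ is the maximal torus of $D\cap R$, then $D/R'\to A$ has finite kernel. So $D/R'$ is an abelian variety when $D$ is smooth and connected.

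**(F3)** If $H$ is semi-abelian and $\ell$ is a prime different from the characteristic, then $H[\ell]$ is finite étale. It is nonzero if $H\neq0$.

Indeed, $H[\ell]$ is an extension of $A[\ell]$ by $R[\ell]$, which are étale of orders $\ell^{2\dim A}$ and $\ell^{\dim R}$.

**(F4)** Let $H$ be a group over $k$ and $\Sigma$ a $\Gamma_k$-stable subgroup of the abstract group $H(k_s)$. There is a smooth subgroup $D\subset H$ such that, for every field $E\supset k_s$, the reduced Zariski closure of $\Sigma$ in $H_E$ is $D_E$.

Here is the usual argument (cf. [Bo, AG §14 and §1.3]). Over an affine open of $H_{k_s}$, write a function as $\sum b_i\otimes e_i$, with the $e_i\in E$ linearly independent over $k_s$. It vanishes on $\Sigma$ if and only if every $b_i$ does. Thus the reduced closure of $\Sigma$ commutes with extensions of $k_s$. It is therefore a geometrically reduced subgroup, hence smooth. Being Galois-stable, it descends to $k$.

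## 3. The lemma

Let $H$ be a semi-abelian variety over $k$ and $G$ a group over $K$. Call a homomorphism $H_K\to G$ **$k_s$-injective** if the induced map $H(k_s)\to G(K_s)$ is injective.

**Lemma.**

(a) *A $k_s$-injective homomorphism $f\colon H_K\to G$ has finite kernel.*

(b) *Every homomorphism $f\colon H_K\to G$ factors as $H_K\to(H/D)_K\to G$, where $D$ is a subgroup of $H$ and the second map is $k_s$-injective.*

(c) *Every semi-abelian subvariety $S\subset H_K$ equals $D_K$ for a semi-abelian subvariety $D\subset H$.*

*Proof.* (a) Let $\overline K$ be an algebraic closure of $K_s$. The reduced identity component $C$ of $(\ker f)_{\overline K}$ is semi-abelian by (F2). Fix a prime $\ell\ne\operatorname{char}k$. Since $H[\ell]$ is finite étale, all its $\overline K$-points lie in $H(k_s)$, where $f$ is injective. Hence $C$ has no point of order $\ell$, and $C=0$ by (F3).

(b) Put $\Sigma=\{x\in H(k_s):f(x)=0\}$. It is stable under $\Gamma_K$, hence under $\Gamma_k$ because $K/k$ is primary. Let $D$ be its closure as in (F4). Then $D_{K_s}\subset(\ker f)_{K_s}$, so $f$ induces a map $f'\colon(H/D)_K\to G$.

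Suppose $y\in(H/D)(k_s)$ and $f'(y)=0$. Since $D$ is smooth, $y$ lifts to some $x\in H(k_s)$. Then $x\in\Sigma\subset D(k_s)$, so $y=0$.

(c) Apply (b) to $H_K\to H_K/S$. We get $D_K\subset S$, and $S/D_K$ is finite by (a). It is also smooth and connected, hence zero. Thus $D_K=S$. In particular $D$ is smooth and connected, so it is semi-abelian by (F2). ∎

## 4. The image and full faithfulness

Fix a 1-motive $M=[u\colon L\to G]$ over $K$. Kernels, images, inclusions and surjectivity for 1-motives are meant componentwise.

**Images descend.** Let $N=[v\colon P\to H]$ be a 1-motive over $k$, and let $(a,f)\colon M\to N_K$ be a morphism. By Lemma (c), $f(G)=D_K$ for a semi-abelian subvariety $D\subset H$. The sublattice $a(L)\subset P$ is stable under $\Gamma_K$, hence under $\Gamma_k$. Moreover
$$v(a(L))=f(u(L))\subset H(k_s)\cap D(K_s)=D(k_s).$$
So the image of $(a,f)$ is the extension of scalars of the 1-motive $[a(L)\to D]\subset N$.

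Now consider the kernels $(\ker a,\ker f)$ of all morphisms $M\to N_K$, as $N$ varies. They satisfy the descending chain condition. For $\ker f$ this is (F1). For $\ker a$, a strict inclusion lowers the rank, because $L/\ker a$ is torsion-free. Choose a morphism with minimal kernel and replace its target by its image. This gives a 1-motive $I$ over $k$ and a surjection $\eta\colon M\to I_K$ with minimal kernel.

**Proposition 1.** *Let $\eta\colon M\to I_K$ be any surjection with minimal kernel. Then every morphism $\varphi\colon M\to N_K$ equals $\psi_K\eta$ for a unique $\psi\colon I\to N$.*

*Proof.* The image of $(\eta,\varphi)\colon M\to(I\times N)_K$ is $J_K$ for some $J\subset I\times N$. Let $p\colon J\to I$ and $q\colon J\to N$ be the projections. By minimality, $(\eta,\varphi)$ and $\eta$ have the same kernel. Since $\eta$ is surjective, $p_K$ is an isomorphism, and hence so is $p$. Take $\psi=qp^{-1}$.

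Uniqueness holds because $\eta$ is surjective and extension of scalars is faithful. ∎

Thus $M\mapsto I$ is a **left adjoint**.

If $M=N'_K$ for a 1-motive $N'$ over $k$, then the identity of $M$ is a surjection with zero kernel. Applied to it, Proposition 1 says that
$$\operatorname{Hom}_k(N',N)\longrightarrow\operatorname{Hom}_K(N'_K,N_K)$$
is bijective. This is **full faithfulness**.

## 5. The trace

Keep $M=[u\colon L\to G]$. Consider all pairs $(T,\tau)$ with $T$ a semi-abelian variety over $k$ and $\tau\colon T_K\to G$ a $k_s$-injective homomorphism. One such pair is $(0,0)$. By Lemma (a), $\ker\tau$ is finite, so $\dim T\le\dim G$. Choose a pair with

> $\dim T$ maximal and, subject to this, $|\ker\tau|$ minimal.

**Proposition 2.** *For $H$ semi-abelian over $k$, every homomorphism $f\colon H_K\to G$ equals $\tau g_K$ for a unique $g\colon H\to T$.*

*Proof.* Apply Lemma (b) to
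$$(T\times H)_K\longrightarrow G,\qquad (t,h)\longmapsto\tau(t)+f(h).$$
We obtain another pair $(T',\tau')$ and homomorphisms $i\colon T\to T'$ and $j\colon H\to T'$ with
$$\tau=\tau'i_K,\qquad f=\tau'j_K.$$
The kernel of $i_K$ lies in $\ker\tau$, so it is finite. Since $\dim T'\le\dim T$, it follows that $i$ is surjective and $\dim T'=\dim T$. Therefore
$$|\ker\tau|=|\ker i|\cdot|\ker\tau'|.$$
Minimality forces $|\ker i|=1$, so $i$ is an isomorphism. Take $g=i^{-1}j$.

For uniqueness, suppose $\tau g_K=0$. Then $g(H)_K\subset\ker\tau$ is finite, smooth and connected, so $g=0$. ∎

It remains to add the lattice. Put
$$L_0=\{x\in L^\Gamma:\ u(x)\in\tau(T(k_s))\}.$$
This is a $\Gamma_K$-stable sublattice on which $\Gamma$ acts trivially, so it is a lattice over $k$. Since $\tau$ is injective on $T(k_s)$, there is a unique homomorphism $u_0\colon L_0\to T(k_s)$ with $\tau u_0=u|_{L_0}$, and it is equivariant. Thus $M_0=[u_0\colon L_0\to T]$ is a 1-motive over $k$. The inclusion $L_0\subset L$ and $\tau$ define a morphism $\varepsilon\colon(M_0)_K\to M$.

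Let $(a,f)\colon N_K\to M$ be any morphism, where $N=[v\colon P\to H]$ is a 1-motive over $k$. Write $f=\tau g_K$ as in Proposition 2. Since $\Gamma$ acts trivially on $P$, we have $a(P)\subset L^\Gamma$. The identity
$$ua=fv=\tau gv$$
then shows that $a(P)\subset L_0$ and $u_0a=gv$. Hence $(a,g)\colon N\to M_0$ is a morphism over $k$, and $\varepsilon\circ(a,g)_K=(a,f)$. It is the only such morphism, because $g$ is unique and $L_0\to L$ is injective.

Thus $M\mapsto M_0$ is a **right adjoint**. This proves the theorem and formula (1). ∎

## 6. Remarks

**Chow's theorems.** If $M=[0\to A]$ with $A$ an abelian variety, both constructions have zero lattice. After extension to $K$, the image is a quotient of $A$, and the trace maps to $A$ with finite kernel. Both are therefore abelian varieties. So the proof includes Chow's original results.

**The trace need not be a subobject.** Let $k$ be imperfect of characteristic $p$, let $K=k^{1/p}$, and let $E/K$ be an elliptic curve with $j(E)\notin k$. Then $E^{(p)}$ is defined over $k$ and maps onto $E$ by Verschiebung. Hence $\tau$ is surjective. It is not an isomorphism, because $E$ is not defined over $k$. This is why we ask only for injectivity on $k_s$-points.

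**Both extremal conditions are needed.** In characteristic $p$, the $p$-th power map of $\mathbb G_m$ is $k_s$-injective and its source has maximal dimension. It is not the trace of $\mathbb G_{m,K}$, and minimizing $|\ker\tau|$ excludes it.
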